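\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,esint}

\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}^{m\times N}}
\def\spt{{\rm supp}}
\def\eps{\varepsilon}
\def\mm{{\rm m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of relaxation in metric Sobolev spaces]{A short proof of the relaxation theorem for variational integrals in metric Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anza Hafsa and Mandallena showed that, on suitable metric measure spaces, the relaxation of a non-convex variational integral with $p$-growth is the integral of the $\mu$-quasiconvexification of its integrand. We derive this theorem from the Vitali covering property and two elementary estimates on local Dirichlet problems. The proof needs neither the De Giorgi-Letta criterion, nor the slicing method, nor the Vitali envelope. It also shows that three of the original assumptions can be removed.
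\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive Radon measure on a compact metric space $(X,d)$, let $\nabla$ be a gradient acting on an algebra $\mathcal{A}(X)$ of continuous functions, and let $\{L_x\}$ be a $p$-coercive field of Carath\'eodory integrands with $p$-growth, $1<p<\infty$ (see Section 2 for the definitions). The subject of this paper is the relaxed functional
\begin{equation}\label{relaxed}
\overline{E}(u;A):=\inf\left\{\liminf_{n\to\infty}\int_A L_x(\nabla u_n)\,d\mu:\mathcal{A}(X;\RR^m)\ni u_n\to u\hbox{ in }L^p_\mu\right\},
\end{equation}
where $u\in W^{1,p}_\mu(X;\RR^m)$ and $A\subset X$ is open. The main theorem of Anza Hafsa and Mandallena \cite[Theorem 2.21]{AHM15} is the formula
\begin{equation}\label{goal}
\overline{E}(u;A)=\int_A\mathcal{Q}_\mu L_x(\nabla_\mu u(x))\,d\mu(x).
\end{equation}
Here $\mathcal{Q}_\mu L_x$ is a metric counterpart of the quasiconvex envelope \cite{Dac}. It is built from the infima $\mm_v(Q)$ of the energy on small balls $Q$ with boundary datum $v$. For convex integrands and measures on $\RR^N$, the theory goes back to \cite{BBS}.

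The proof in \cite{AHM15} follows the global method of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM} and has five stages. The interchange theorem of \cite{AHM03} eliminates the normal part of the gradient. Slicing and the De Giorgi-Letta criterion show that $\overline{E}(u;\cdot)$ is a measure. A second slicing argument fixes the boundary values. The measure is then identified with the Vitali envelope of $\mm_u$, and this envelope is shown to have the same derivative as $\mm_u$. Lastly, $u$ is replaced by its tangent map by cutting off in thin annuli. In Cheeger-Sobolev spaces the same authors obtained \eqref{goal} again from a $\Gamma$-convergence theorem \cite{AHM17}, which also relies on the De Giorgi-Letta criterion and the Vitali envelope. See \cite{AHM18} for unbounded integrands, and \cite{AHM22} for an approach through a representation theorem of Buttazzo-Dal Maso type.

We prove \eqref{goal} from two estimates, both valid on an arbitrary open set $U$.

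The first (Lemma \ref{cutoff}) says that a sequence converging to $u$ has limiting energy at least $\mm_u(U)$ on $U$. Let $q^+$ and $q^-$ be the upper and lower derivatives of $\mm_u$. One covering argument, applied to each of them, gives
\begin{equation}\label{sandwich}
\int_Aq^+d\mu\leq\overline{E}(u;A)\leq\int_Aq^-d\mu.
\end{equation}
As $q^-\leq q^+$, this proves at the same time that $\mm_u$ is differentiable, that $\overline{E}(u;\cdot)$ is a measure, and that its density is the derivative of $\mm_u$.

The second (Lemma \ref{zigzag}) says that $\mm_u(U)$ depends continuously on $\nabla_\mu u$, with constants independent of $U$. Hence the gradient can be frozen at any of its Lebesgue points. As a result, three assumptions of \cite{AHM15} are no longer needed: the $L^p_\mu$-differentiability of Sobolev functions, the gradient bound for cut-off functions, and the condition on the measure of annuli. Apart from standard measure theory and functional analysis, no outside result is used.

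Several ingredients are borrowed. Recovering an integrand from local infima is an idea of Dal Maso and Modica \cite{DMM}. Gluing almost minimizers along a Vitali cover comes from \cite{BFM} and, in the metric setting, from \cite{AHM15}. The closest precedent for \eqref{sandwich} that we know is the euclidean paper \cite{AHM16}, where an upper bound by a lower derivative is obtained through the Vitali envelope and a lower bound by blow-up. Lemma \ref{cutoff} is a consequence of the second slicing argument of \cite{AHM15}; we prove it directly, using the classical device of a weak limit of the energy measures (cf.\ \cite{FM}). The oscillating functions in Lemma \ref{zigzag} are modelled on the zig-zag lemma \cite[Chapter 20]{DM} and on Alberti's Lusin theorem for gradients \cite{Alb} (see \cite{Dav} for metric spaces). We have not found Lemma \ref{zigzag} itself, or its use in place of the tangent map argument, in the literature.

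Section 2 describes the setting and states the results, the main one being Theorem \ref{main}. Section 3 contains a chain rule and the two estimates. The results are proved in Section 4.

\subsubsection*{Some basic notation} We write $Q_\rho(x)$ and $\overline{Q}_\rho(x)$ for open and closed balls, $\partial Q_\rho(x):=\{y:d(x,y)=\rho\}$, $\mathcal{O}(X)$ for the family of open sets, and $\fint$ for a mean value. The space $\MM$ of real $m\times N$ matrices carries the euclidean norm, and ``a.e.'' refers to $\mu$.

\section{Main results}

\subsection{Sobolev spaces with respect to a measure} The setting is that of \cite[\S 2.1]{AHM15}. The subalgebra $\mathcal{A}(X)\subset C(X)$ contains $1$ and has the Urysohn property: if $K\subset U$, with $K$ compact and $U$ open, then some $\varphi\in\mathcal{A}(X)$ with $0\leq\varphi\leq1$ equals $1$ on $K$ and $0$ outside $U$. By enlarging $K$ and shrinking $U$, we can arrange that $\varphi=1$ near $K$ and $\spt(\varphi)\subset U$. We then call $\varphi$ a {\em cut-off for} $(K,U)$.

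We are given a linear map $D:\mathcal{A}(X)\to L^\infty_\mu(X;\RR^N)$ with $D(fg)=fDg+gDf$. (A locality property of $D$ is also assumed in \cite{AHM15}; we shall not need it.) For $u\in\mathcal{A}(X;\RR^m):=[\mathcal{A}(X)]^m$, the matrix with rows $Du_j$ is denoted by $\nabla u$.

Let $\mathcal{Z}$ be the space of those $h\in\mathcal{A}(X;\RR^m)$ which vanish on $\spt(\mu)$. The {\em normal space} $N^m_\mu(x)$ consists of the values $\nabla h(x)$ with $h\in\mathcal{Z}$. Since gradients are only defined a.e., this is meant in the essential sense. Namely, we choose a countable $\mathbb{Q}$-linear subspace $\{h_k\}_{k\geq1}$ of $\mathcal{Z}$ whose gradients are $L^p_\mu$-dense in $\nabla\mathcal{Z}$, and we put
$$
N^m_\mu(x):={\rm cl}\{\nabla h_k(x):k\geq1\}.
$$
For a.e.\ $x$ this is a linear subspace of $\MM$. Each $h\in\mathcal{Z}$ satisfies $\nabla h(x)\in N^m_\mu(x)$ a.e., so the choice of $\{h_k\}$ only matters on a null set, and $N^m_\mu(x)=[N^1_\mu(x)]^m$ a.e. The {\em tangent space} $T^m_\mu(x)$ is the orthogonal complement of $N^m_\mu(x)$. The {\em $\mu$-gradient} $\nabla_\mu u(x)$ is the orthogonal projection of $\nabla u(x)$ on $T^m_\mu(x)$, and its rows are denoted by $D_\mu u_j(x)$.

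Completing $\mathcal{A}(X;\RR^m)$ for $\|u\|_{L^p_\mu}+\|\nabla_\mu u\|_{L^p_\mu}$ gives the space $W:=W^{1,p}_\mu(X;\RR^m)$, to which $\nabla_\mu$ extends by continuity. For $u\in W$ and $\varphi\in\mathcal{A}(X)$ we have $\nabla_\mu u(x)\in T^m_\mu(x)$ a.e., $\varphi u\in W$ and
\begin{equation}\label{leibniz}
\nabla_\mu(\varphi u)=\varphi\nabla_\mu u+u\otimes D_\mu\varphi.
\end{equation}
For $U\in\mathcal{O}(X)$, let $W_0(U):=W^{1,p}_{\mu,0}(U;\RR^m)$ be the closure in $W$ of the set of those $w\in\mathcal{A}(X;\RR^m)$ which vanish outside $U$. The following conditions will be used.
\begin{itemize}
\item[(C$_0$)] {\em Closability.} If $u\in W$ vanishes a.e.\ on an open set, then so does $\nabla_\mu u$.
\item[(C$_1$)] {\em Sobolev inequality.} There are $C_S,\rho_0>0$ and $\chi\geq1$ such that
$$
\|w\|_{L^{\chi p}_\mu(Q)}\leq C_S\,\rho\,\|\nabla_\mu w\|_{L^p_\mu(Q)}
$$
whenever $Q=Q_\rho(x)$, $\rho\leq\rho_0$ and $w\in W_0(Q)$.
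\item[(C$_2$)] {\em Vitali property.} If a family of closed balls contains balls of arbitrarily small radius centered at each point of a set $B\subset X$, then a countable disjoint subfamily covers almost all of $B$.
\item[(A)] {\em Constant gradients.} Given $u\in W$, for a.e.\ $x$ there is $u_x\in W$ whose $\mu$-gradient is a.e.\ equal to the constant matrix $\nabla_\mu u(x)$.
\end{itemize}
Under (C$_0$) the natural map $W\to L^p_\mu$ is injective. Thus $W$ is a space of functions, and $\nabla_\mu$ is {\em closed}: if $u_n\in W$, $u_n\to u$ in $L^p_\mu$ and $\nabla_\mu u_n\to G$ in $L^p_\mu$, then $u\in W$ and $\nabla_\mu u=G$.

\subsection{Integral representation theorems} Throughout the paper, $L_x(\xi)$ is $\mu$-measurable in $x$ and continuous in $\xi\in\MM$, and there are $C,c>0$ such that
\begin{equation}\label{growth}
C|\xi|^p\leq L_x(\xi)\leq c(1+|\xi|^p)\quad\hbox{for a.e.\ $x$ and all }\xi\in\MM.
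\end{equation}
For $\xi\in\MM$ we set
$$
\widehat{L}_x(\xi):=\inf_{\zeta\in N^m_\mu(x)}L_x(\xi+\zeta)=\inf_{k\geq1}L_x(\xi+\nabla h_k(x)).
$$
The second expression is measurable in $x$. The first is continuous in $\xi$, because by \eqref{growth} only bounded $\zeta$ matter when $\xi$ is bounded. By orthogonality,
\begin{equation}\label{growthhat}
C|\xi|^p\leq \widehat{L}_x(\xi)\leq c(1+|\xi|^p)\quad\hbox{for a.e.\ $x$ and all }\xi\in T^m_\mu(x).
\end{equation}
By dominated convergence it follows that, for each measurable $B\subset X$,
$$
\widehat{E}(u;B):=\int_B\widehat{L}_x(\nabla_\mu u(x))\,d\mu(x)
$$
is finite and continuous on $W$. The local Dirichlet problems are
$$
\mm_u(U):=\inf\big\{\widehat{E}(u+w;U):w\in W_0(U)\big\},\qquad u\in W,\ U\in\mathcal{O}(X).
$$
As in \cite{AHM15}, one may replace $L_x$ by $\widehat{L}_x$ in \eqref{relaxed}.

\begin{proposition}\label{reduction}
For $u\in W$ and $A\in\mathcal{O}(X)$,
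$$
\overline{E}(u;A)=\inf\Big\{\liminf_{n\to\infty}\widehat{E}(u_n;A):W\ni u_n\to u\hbox{ in }L^p_\mu\Big\}.
$$
\end{proposition}

\subsubsection{The convex case} We include the convex result \cite[Theorem 2.14]{AHM15} for completeness. It plays no part in the proof of the main theorem.

\begin{theorem}\label{convex}
Assume {\rm(C$_0$)}. If $\widehat{L}_x$ is convex on $T^m_\mu(x)$ for a.e.\ $x$, then $\overline{E}=\widehat{E}$ on $W\times\mathcal{O}(X)$.
\end{theorem}

\begin{remark}
Condition (C$_0$) is not listed in \cite[Theorem 2.14]{AHM15}, but the conclusion forces it. Indeed, let $u\in W$ vanish a.e.\ on $A$, and let $\varphi$ be a cut-off for $(K,A)$. Then $\varphi u=0$ in $L^p_\mu$, so $\overline{E}(t\varphi u;X)\leq c\mu(X)$ for all $t>0$. If $\overline{E}=\widehat{E}$, then \eqref{growthhat} gives $\nabla_\mu(\varphi u)=0$, and \eqref{leibniz} gives $\nabla_\mu u=0$ a.e.\ on $K$.
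\end{remark}

\subsubsection{The non-convex case} The first statement contains \cite[Theorem 2.19]{AHM15}.

\begin{theorem}\label{density}
Assume {\rm(C$_0$)}, {\rm(C$_1$)} and {\rm(C$_2$)}, and let $u\in W$. Then
$$
\lambda_u(x):=\lim_{\rho\to0}\frac{\mm_u(Q_\rho(x))}{\mu(Q_\rho(x))}
$$
exists for a.e.\ $x$, and $\overline{E}(u;A)=\int_A\lambda_u\,d\mu$ for every $A\in\mathcal{O}(X)$.
\end{theorem}

Wherever the limit exists, the {\em $\mu$-quasiconvexification} of $\{L_x\}$ is defined by
\begin{equation}\label{QL}
\mathcal{Q}_\mu L_x(\xi):=\lim_{\rho\to0}\ \inf_{w\in W_0(Q_\rho(x))}\fint_{Q_\rho(x)}\widehat{L}_y(\xi+\nabla_\mu w(y))\,d\mu(y).
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(C$_0$)}, {\rm(C$_1$)}, {\rm(C$_2$)} and {\rm(A)}, and let $u\in W$. Then for a.e.\ $x$ the limit \eqref{QL} exists at $\xi=\nabla_\mu u(x)$, and
$$
\overline{E}(u;A)=\int_A\mathcal{Q}_\mu L_x(\nabla_\mu u(x))\,d\mu(x)\quad\hbox{for every }A\in\mathcal{O}(X).
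$$
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.21]{AHM15}. That theorem assumes (C$_0$), (C$_1$), (A) and that $\mu$ is doubling, which implies (C$_2$) by Vitali's covering theorem \cite[Theorem 1.6]{Hei}. It also makes the following three assumptions, which we do not use:
\begin{itemize}
\item $\rho^{-p}\fint_{Q_\rho(x)}|u-u_x|^pd\mu\to0$ as $\rho\to0$, for a.e.\ $x$;
\item there are Urysohn functions for $\overline{Q}_{t\rho}(x)\subset Q_\rho(x)$ with $|D_\mu\varphi|\leq\frac{\alpha}{(1-t)\rho}$;
\item $\lim_{t\to1^-}\limsup_{\rho\to0}\mu(Q_{t\rho}(x))/\mu(Q_\rho(x))=1$ for a.e.\ $x$.
\end{itemize}
\end{remark}

\section{Auxiliary results}

In this section (C$_0$) is in force. The letter $\kappa$ denotes constants which depend only on $m$, $p$, $C$ and $c$.

\subsection{Chain rule and truncation} Functions $\psi:\RR\to\RR$ act on vectors componentwise. For $U\in\mathcal{O}(X)$, let $W_c(U)$ be the space of those $w\in W$ which vanish a.e.\ outside some compact subset of $U$. By (C$_0$), $\nabla_\mu w$ vanishes a.e.\ outside the same compact set.

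\begin{lemma}\label{chain}
{\rm(i)} If $\psi\in C^1(\RR)$ has a bounded derivative and $v\in W$, then $\psi(v)\in W$ and $D_\mu\psi(v_j)=\psi'(v_j)D_\mu v_j$ for each $j$.

{\rm(ii)} $W_c(U)$ is a dense subspace of $W_0(U)$. In particular, it can replace $W_0(U)$ in the definition of $\mm_u(U)$.
\end{lemma}

\begin{proof}
(i) For $v\in\mathcal{A}(X;\RR^m)$ and polynomial $\psi$ this is the Leibniz rule. It extends to $\psi\in C^1(\RR)$ by $C^1$-approximation on a compact interval containing the values of the $v_j$. For $v\in W$, take $v^k\in\mathcal{A}(X;\RR^m)$ converging to $v$ in $W$ and a.e. Then $\psi(v^k)\to\psi(v)$ and $\psi'(v^k_j)D_\mu v^k_j\to\psi'(v_j)D_\mu v_j$ in $L^p_\mu$, and we conclude because $\nabla_\mu$ is closed.

(ii) If $w\in W_c(U)$, then $w=\varphi w$ for a cut-off $\varphi$ supported in $U$. Multiplying an approximating sequence for $w$ by $\varphi$ shows that $w\in W_0(U)$. For the density, let $w\in\mathcal{A}(X;\RR^m)$ vanish outside $U$. Take $\psi\in C^1(\RR)$ with $\psi(t)=0$ for $|t|\leq1$ and $\psi(t)=t$ for $|t|\geq2$. The function $w^n:=\frac1n\psi(nw)$ vanishes outside the compact set $\{|w|\geq\frac1n\}\subset U$, and $w^n\to w$ uniformly. The rows $\psi'(nw_j)D_\mu w_j$ of $\nabla_\mu w^n$ converge in $L^p_\mu$ by dominated convergence. As $\nabla_\mu$ is closed, $w^n\to w$ in $W$.
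\end{proof}

\subsection{Two estimates on local Dirichlet problems}

\begin{lemma}\label{cutoff}
If $u_n,u\in W$ and $u_n\to u$ in $L^p_\mu$, then for every $U\in\mathcal{O}(X)$,
$$
\mm_u(U)\leq\liminf_{n\to\infty}\widehat{E}(u_n;U).
$$
\end{lemma}

\begin{proof}
We may suppose that the lower limit is a finite limit. By \eqref{growthhat} the measures $\nu_n:=(1+|\nabla_\mu u|^p+|\nabla_\mu u_n|^p)\mathbf{1}_U\,\mu$ have bounded mass, so along a subsequence they converge weakly$^*$ to a finite measure $\nu$ on $X$.

Let $K\subset U$ be compact. Let $\varphi$ be a cut-off for $(K,U)$, with support $S$ and equal to $1$ on an open set $V\supset K$. Then $\varphi(u_n-u)\in W_c(U)$. The $\mu$-gradient of $u+\varphi(u_n-u)$ is $\nabla_\mu u_n$ on $V$ and $\nabla_\mu u$ outside $S$. Using \eqref{leibniz} and \eqref{growthhat} on $S\setminus V$, we get
$$
\mm_u(U)\leq\widehat{E}(u_n;U)+\widehat{E}(u;U\setminus K)+\kappa\,\nu_n(S\setminus V)+\kappa\|D_\mu\varphi\|^p_{L^\infty_\mu}\|u_n-u\|^p_{L^p_\mu}.
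$$
Since $S\setminus V$ is a compact subset of $U\setminus K$, we have $\limsup_n\nu_n(S\setminus V)\leq\nu(U\setminus K)$. Hence
$$
\mm_u(U)\leq\lim_{n\to\infty}\widehat{E}(u_n;U)+\widehat{E}(u;U\setminus K)+\kappa\,\nu(U\setminus K).
$$
The last two terms tend to $0$ as $K$ increases to $U$.
\end{proof}

To compare two boundary data, we compose their difference with a rapidly oscillating periodic function whose slope is $1$ on most of the period. This makes the difference uniformly small and, on average over the phase, seldom changes its gradient.

\begin{lemma}\label{zigzag}
For all $u,v\in W$, $U\in\mathcal{O}(X)$ and $\eps\in\,]0,1[$,
$$
|\mm_u(U)-\mm_v(U)|\leq\kappa\int_U\Big(\eps\big(1+|\nabla_\mu u|^p+|\nabla_\mu v|^p\big)+\eps^{1-p}|\nabla_\mu u-\nabla_\mu v|^p\Big)d\mu.
$$
\end{lemma}

\begin{proof}
Let $\theta:\RR\to[0,2/\eps]$ be continuous and $1$-periodic, with mean value $1$ and with $\theta=0$ on $[\eps,1]$. Then $\psi(t):=\int_0^t(1-\theta(\tau))\,d\tau$ is periodic, hence bounded. Fix $w\in W_0(U)$ and put $z:=v-u$. For $n\geq1$ and $s\in[0,1]$ define
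$$
u^{n,s}:=u+w+\tfrac1n\psi(nz+s),
$$
where $s$ is added to each component. By Lemma \ref{chain}(i), the $j$-th row of $\nabla_\mu u^{n,s}$ is
$$
D_\mu(v_j+w_j)-\theta(nz_j+s)D_\mu z_j.
$$
For fixed $x$, this matrix therefore equals $\nabla_\mu(v+w)(x)$ except for $s$ in a set of length at most $m\eps$. On that set the two matrices differ by at most $\frac2\eps|\nabla_\mu z(x)|$. By Fubini's theorem and both inequalities in \eqref{growthhat},
\begin{align*}
\int_0^1\widehat{E}(u^{n,s};U)\,ds&\leq\widehat{E}(v+w;U)+\kappa\eps\int_U\big(1+|\nabla_\mu(v+w)|^p+\eps^{-p}|\nabla_\mu z|^p\big)d\mu\\
&\leq(1+\kappa\eps)\widehat{E}(v+w;U)+\kappa\int_U\big(\eps+\eps^{1-p}|\nabla_\mu z|^p\big)d\mu=:R.
\end{align*}
Choose $s_n$ with $\widehat{E}(u^{n,s_n};U)\leq R$. Since $\psi$ is bounded, $u^{n,s_n}\to u+w$ in $L^p_\mu$, and Lemma \ref{cutoff} gives $\mm_u(U)=\mm_{u+w}(U)\leq R$. Taking the infimum over $w$, we obtain
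$$
\mm_u(U)-\mm_v(U)\leq\kappa\eps\,\mm_v(U)+\kappa\int_U\big(\eps+\eps^{1-p}|\nabla_\mu z|^p\big)d\mu.
$$
It remains to use $\mm_v(U)\leq c\int_U(1+|\nabla_\mu v|^p)d\mu$ and to exchange $u$ and $v$.
\end{proof}

\subsection{Lebesgue's differentiation theorem} If (C$_2$) holds and $f\in L^1_\mu(X)$, then
\begin{equation}\label{leb1}
\lim_{\rho\to0}\fint_{Q_\rho(x)}f\,d\mu=f(x)\quad\hbox{for a.e.\ }x.
\end{equation}
This is \cite[2.9.8]{Fed} for closed balls, and an open ball is an increasing union of concentric closed balls. Let $G\in L^p_\mu(X;\MM)$. Applying \eqref{leb1} to $|G-\xi|^p$ for all rational matrices $\xi$ gives
\begin{equation}\label{lebp}
\lim_{\rho\to0}\fint_{Q_\rho(x)}|G-G(x)|^pd\mu=0\quad\hbox{for a.e.\ }x.
\end{equation}

\section{Proof of the main results}

\subsection{Proof of Proposition \ref{reduction}} The inequality ``$\geq$'' holds because $L_x(\nabla v)\geq\widehat{L}_x(\nabla v)=\widehat{L}_x(\nabla_\mu v)$ for $v\in\mathcal{A}(X;\RR^m)$. The functional $\overline{E}(\cdot;A)$ is $L^p_\mu$-lower semicontinuous by construction, and $\widehat{E}(\cdot;A)$ is continuous on $W$. For ``$\leq$'' it thus suffices to show that $\overline{E}(v;A)\leq\widehat{E}(v;A)$ for $v$ in the dense subspace $\mathcal{A}(X;\RR^m)$.

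Fix $k\geq1$. Partition $X$ into measurable sets $S_1,\dots,S_k$ such that, on $S_i$, the minimum of $L_x(\nabla v+\nabla h_j)$ over $j\leq k$ is attained at $j=i$. The Urysohn property and the regularity of $\mu$ provide $\varphi_{i,n}\in\mathcal{A}(X)$ with $\varphi_{i,n}\to\mathbf{1}_{S_i}$ in $L^p_\mu$. Put $v_n:=v+\sum_{i\leq k}\varphi_{i,n}h_i$. Since $h_i=0$ a.e., we have $v_n=v$ a.e.\ and
$$
\nabla v_n=\nabla v+\sum_{i\leq k}\varphi_{i,n}\nabla h_i\to\nabla v+\sum_{i\leq k}\mathbf{1}_{S_i}\nabla h_i\quad\hbox{in }L^p_\mu.
$$
Hence $\overline{E}(v;A)\leq\int_A\min_{j\leq k}L_x(\nabla v+\nabla h_j)\,d\mu$. As $k\to\infty$, the right-hand side decreases to $\widehat{E}(v;A)$. \qed

\subsection{Proof of Theorem \ref{convex}} By Proposition \ref{reduction}, we have to show that $\widehat{E}(u;A)\leq l$ whenever $u_n\to u$ in $L^p_\mu$ and $\widehat{E}(u_n;A)\to l<\infty$. The $\nabla_\mu u_n$ are bounded in $L^p_\mu(A;\MM)$. By reflexivity and Mazur's lemma there are convex combinations $v_n$ of $\{u_k\}_{k\geq n}$ such that $\nabla_\mu v_n$ converges in this space to some $G$. By convexity, $\int_A\widehat{L}_x(G)\,d\mu\leq l$. For any cut-off $\varphi$ supported in $A$ we have $\varphi v_n\to\varphi u$ and $\nabla_\mu(\varphi v_n)\to\varphi G+u\otimes D_\mu\varphi$ in $L^p_\mu$. As $\nabla_\mu$ is closed, \eqref{leibniz} gives $\varphi G=\varphi\nabla_\mu u$. Thus $G=\nabla_\mu u$ a.e.\ in $A$. \qed

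\subsection{Proof of Theorem \ref{density}} For $x\in\spt(\mu)$ put
$$
q_\rho(x):=\frac{\mm_u(Q_\rho(x))}{\mu(Q_\rho(x))},\qquad q^-(x):=\liminf_{\rho\to0}q_\rho(x),\qquad q^+(x):=\limsup_{\rho\to0}q_\rho(x).
$$
We prove that $q^\pm\in L^1_\mu(X)$ and that \eqref{sandwich} holds. The case $A=X$ then gives $q^-=q^+$ a.e., and the theorem follows.

\subsection*{Step 1. Choice of the balls} By Lemma \ref{chain}(ii), for $U\in\mathcal{O}(X)$,
$$
g(U):=\widehat{E}(u;U)-\mm_u(U)=\sup\big\{\widehat{E}(u;X)-\widehat{E}(u+w;X):w\in W_c(U)\big\}.
$$
A compact subset of $Q_\rho(x)$ stays inside the ball when $(x,\rho)$ is slightly perturbed. So $g(Q_\rho(x))$ is lower semicontinuous in $(x,\rho)$. Being nondecreasing in $\rho$, it is left-continuous in $\rho$. The same is true of $\widehat{E}(u;Q_\rho(x))$ and $\mu(Q_\rho(x))$, by inner regularity. Hence $q_\rho(x)$ is Borel in $x$ and left-continuous in $\rho$, so that $q^\pm(x)$ can be computed along any dense set of radii. Rational radii show that $q^\pm$ are Borel. They are integrable, since $0\leq q^\pm(x)\leq\widehat{L}_x(\nabla_\mu u(x))$ a.e.\ by \eqref{leb1}.

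Let $q$ be either $q^+$ or $q^-$, let $A\in\mathcal{O}(X)$ and let $0<\eps\leq\rho_0$. For each $x$, all but countably many radii satisfy $\mu(\partial Q_\rho(x))=0$. Use these radii, and apply \eqref{leb1} to $q$. We find that a.e.\ $x\in A$ is the center of balls $Q\subset A$ of arbitrarily small radius with
$$
\mu(\partial Q)=0\quad\hbox{and}\quad\Big|\mm_u(Q)-\int_Qq\,d\mu\Big|\leq\eps\mu(Q).
$$
By (C$_2$) there are countably many disjoint balls $Q_i\subset A$, centered in $\spt(\mu)$ and of radius at most $\eps$, such that
\begin{equation}\label{cover}
\mu\Big(A\setminus\bigcup_iQ_i\Big)=0\quad\hbox{and}\quad\Big|\sum_i\mm_u(Q_i)-\int_Aq\,d\mu\Big|\leq\eps\mu(A).
\end{equation}

\subsection*{Step 2. Lower bound} Use \eqref{cover} with $q=q^+$. If $W\ni u_n\to u$ in $L^p_\mu$, then Lemma \ref{cutoff} and Fatou's lemma for series give
$$
\int_Aq^+d\mu-\eps\mu(A)\leq\sum_i\mm_u(Q_i)\leq\sum_i\liminf_{n\to\infty}\widehat{E}(u_n;Q_i)\leq\liminf_{n\to\infty}\widehat{E}(u_n;A).
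$$
Letting $\eps\to0$ and using Proposition \ref{reduction}, we get $\int_Aq^+d\mu\leq\overline{E}(u;A)$.

\subsection*{Step 3. Upper bound} Use \eqref{cover} with $q=q^-$. Choose a finite set $J$ of indices such that $\widehat{E}(u;A\setminus\bigcup_{i\in J}Q_i)\leq\eps$. For $i\in J$ choose $w_i\in W_c(Q_i)$ with $\widehat{E}(u+w_i;Q_i)\leq\mm_u(Q_i)+\eps\mu(Q_i)$. Then $w^\eps:=\sum_{i\in J}w_i$ satisfies
\begin{equation}\label{upper}
\widehat{E}(u+w^\eps;A)\leq\int_Aq^-d\mu+2\eps\mu(A)+\eps.
\end{equation}
By \eqref{growthhat}, the gradients $\nabla_\mu w^\eps$, which vanish outside $A$, stay bounded in $L^p_\mu$ as $\eps\to0$. By H\"older's inequality and (C$_1$) on each $Q_i$,
$$
\|w^\eps\|^p_{L^p_\mu}=\sum_{i\in J}\|w_i\|^p_{L^p_\mu(Q_i)}\leq\mu(X)^{1-\frac1\chi}(C_S\eps)^p\|\nabla_\mu w^\eps\|^p_{L^p_\mu}\to0.
$$
Proposition \ref{reduction} and \eqref{upper} now give $\overline{E}(u;A)\leq\int_Aq^-d\mu$. \qed

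\subsection{Proof of Theorem \ref{main}} Consider a point $x\in\spt(\mu)$ at which $\lambda_u(x)$ exists, (A) provides $u_x$, and \eqref{lebp} holds for $G=\nabla_\mu u$. Almost every point is of this kind. Put $\xi:=\nabla_\mu u(x)$. The infimum in \eqref{QL} is exactly $\mm_{u_x}(Q_\rho(x))/\mu(Q_\rho(x))$. By Lemma \ref{zigzag} with $v=u_x$ and $U=Q_\rho(x)$, and by \eqref{lebp},
$$
\limsup_{\rho\to0}\frac{|\mm_u(Q_\rho(x))-\mm_{u_x}(Q_\rho(x))|}{\mu(Q_\rho(x))}\leq\kappa\eps(1+2|\xi|^p)
$$
for every $\eps\in\,]0,1[$. Hence the limit \eqref{QL} exists and equals $\lambda_u(x)$. Theorem \ref{density} completes the proof. \qed

\begin{remark}
Let $\mathbb{V}\subset\MM$ be the space of constant $\mu$-gradients of elements of $W$. By (A), every $\mu$-gradient takes its values in $\mathbb{V}$ a.e. By Lemma \ref{zigzag}, the infima in \eqref{QL} are equicontinuous in $\xi$ on bounded subsets of $\mathbb{V}$, uniformly in $x$ and $\rho$. Apply Theorem \ref{density} to functions whose gradients run through a countable dense subset of $\mathbb{V}$. It follows that, for $x$ outside a single null set, the limit \eqref{QL} exists for all $\xi\in\mathbb{V}$, and that it defines a Carath\'eodory integrand on $X\times\mathbb{V}$.
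\end{remark}

\begin{thebibliography}{99}

\bibitem{Alb} G. Alberti, {\em A Lusin type theorem for gradients}, J. Funct. Anal. {\bf 100} (1991), 110--118.

\bibitem{AHM03} O. Anza Hafsa and J.-P. Mandallena, {\em Interchange of infimum and integral}, Calc. Var. Partial Differential Equations {\bf 18} (2003), 433--449.

\bibitem{AHM15} O. Anza Hafsa and J.-P. Mandallena, {\em On the relaxation of variational integrals in metric Sobolev spaces}, Adv. Calc. Var. {\bf 8} (2015); arXiv:1206.6643.

\bibitem{AHM16} O. Anza Hafsa and J.-P. Mandallena, {\em $\Gamma$-limits of functionals determined by their infima}, arXiv:1503.06928.

\bibitem{AHM17} O. Anza Hafsa and J.-P. Mandallena, {\em $\Gamma$-convergence of nonconvex integrals in Cheeger-Sobolev spaces and homogenization}, Adv. Calc. Var. {\bf 10} (2017); arXiv:1511.09296.

\bibitem{AHM18} O. Anza Hafsa and J.-P. Mandallena, {\em Relaxation of nonconvex unbounded integrals with general growth conditions in Cheeger-Sobolev spaces}, arXiv:1604.05173.

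\bibitem{AHM22} O. Anza Hafsa and J.-P. Mandallena, {\em Integral representation and relaxation of local functionals on Cheeger-Sobolev spaces}, Nonlinear Anal. {\bf 217} (2022), 112744.

\bibitem{BBS} G. Bouchitt\'e, G. Buttazzo and P. Seppecher, {\em Energies with respect to a measure and applications to low-dimensional structures}, Calc. Var. Partial Differential Equations {\bf 5} (1997), 37--54.

\bibitem{BFM} G. Bouchitt\'e, I. Fonseca and L. Mascarenhas, {\em A global method for relaxation}, Arch. Rational Mech. Anal. {\bf 145} (1998), 51--98.

\bibitem{Dac} B. Dacorogna, {\em Direct methods in the calculus of variations}, second edition, Springer, 2008.

\bibitem{DM} G. Dal Maso, {\em An introduction to $\Gamma$-convergence}, Birkh\"auser, 1993.

\bibitem{DMM} G. Dal Maso and L. Modica, {\em Integral functionals determined by their minima}, Rend. Sem. Mat. Univ. Padova {\bf 76} (1986), 255--267.

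\bibitem{Dav} G. C. David, {\em Lusin-type theorems for Cheeger derivatives on metric measure spaces}, Anal. Geom. Metr. Spaces {\bf 3} (2015), 296--312.

\bibitem{Fed} H. Federer, {\em Geometric measure theory}, Springer, 1969.

\bibitem{FM} I. Fonseca and S. M\"uller, {\em Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. {\bf 23} (1992), 1081--1098.

\bibitem{Hei} J. Heinonen, {\em Lectures on analysis on metric spaces}, Springer, 2001.

\end{thebibliography}

\end{document}
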